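\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Fl}{\operatorname{Fl}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{definiz}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\begin{document}
\title{Immersions with an odd number of $(4l+2)$-tuple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generic codimension-$k$ immersion of a closed manifold in $\R^{rk}$ has finitely many $r$-tuple points, and it is an old problem to decide when their number can be odd. For $k=1$ and $r\equiv2\pmod 4$ this is equivalent to the Kervaire invariant one problem, so that only six such multiplicities occur. We prove that in higher codimension every $r\equiv 2\pmod 4$ occurs, namely for all large $k$ such that $rk+2$ is a power of two. The same construction gives $r$-tuple point manifolds of odd Euler characteristic in every even dimension.
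\end{abstract}

\tableofcontents

\section{Introduction}

The $r$-tuple points of a self-transverse immersion $f:M^{n-k}\to\R^n$ of a closed manifold form a closed manifold $\Delta_r(f)$ of dimension $n-rk$. A basic question about immersions is which manifolds arise this way (see \cite{EccCN} and the introduction of \cite{AE1}). Its first case is $n=rk$, where one asks whether the number of $r$-tuple points can be odd.

In codimension one the answer is known. Odd numbers occur for $r=2$ (the figure eight), for $r=3$ (Boy's surface, see \cite{Ban}) and for $r=4$ (Freedman \cite{Fre}). Eccles proved that the only odd $r$ which occur are $1,3,7$ (\cite{Ecc1}), and that $r\equiv2\pmod4$ occurs if and only if there is a framed $r$-manifold of Kervaire invariant one (\cite{Ecc2}). Lannes excluded the multiples of four other than $4$ (\cite{Lan}). By the solution of the Kervaire invariant problem (see \cite{Bro,HHR,LWX}) the multiplicities $r\equiv 2\pmod 4$ which occur in codimension one are
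\[
r=2,\ 6,\ 14,\ 30,\ 62,\ 126.
\]

Much less is known in higher codimension. Whitney's immersion of $S^k$ in $\R^{2k}$ has a single double point (\cite{Whi}), and the triple points of oriented manifolds were studied by Eccles and Mitchell (\cite{EM}). Asadi-Golmankhaneh and Eccles expressed the characteristic numbers of $\Delta_r(f)$ in terms of a spherical homology class of $\Omega^\infty\Sigma^\infty MO(k)$ (\cite{AE2}), and determined when a double point surface can have odd Euler characteristic (\cite{AE1}). Herbert's formula (\cite{Her}) computes $r$ times the number of $r$-tuple points, so that modulo $2$ it gives no information for even $r$. As far as we know, no example was available in any codimension for a multiplicity $r\equiv2\pmod 4$ outside the list above, starting with $r=10$.

We show that all these multiplicities occur. Our main result is:

\begin{teo}\label{main}
Let $r=2s$ with $s$ odd. Let $k\geq 10^4s^{14}$ and $0\leq d<2k$, and assume that $sk+d+1$ is a power of two. Then there is a self-transverse codimension-$k$ immersion $f$ of a closed manifold in $\R^{rk+d}$ such that $\Delta_r(f)$ is cobordant to $\RP^d$.

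In particular, if $k\geq10^4s^{14}$ and $rk+2$ is a power of two, some closed $(r-1)k$-manifold has a self-transverse immersion in $\R^{rk}$ with an odd number of $r$-tuple points.
\end{teo}

\noindent Since $s$ is odd it divides $2^j-1$ for infinitely many $j$, so the last statement applies to infinitely many codimensions for each $r$. One step of the proof covers the odd multiplicities too, and we obtain:

\begin{coroll}\label{all}
For every $r$ not divisible by four there are infinitely many $k$ such that some self-transverse codimension-$k$ immersion of a closed manifold in $\R^{rk}$ has an odd number of $r$-tuple points.
\end{coroll}

\noindent For $d>0$ the theorem applies to infinitely many $k$ whenever $d+1$ is congruent to a power of two modulo $s$. If $d$ is even, the manifolds $\Delta_r(f)$ so obtained have odd Euler characteristic.

We have made no effort to optimize the bound on $k$. We do not decide whether, for $r\equiv2\pmod4$ and $r\geq6$, an odd number of $r$-tuple points is possible in other codimensions, and we prove nothing about the multiples of four.

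\vspace{0.2cm}

\noindent{\bf A sketch of proof}. In section~\ref{decor} we put a Whitney sphere in each normal fiber of an immersion of codimension $2k$, which turns its $s$-tuple points into $2s$-tuple points. Since $s$ is odd the former can be counted by Herbert's formula. In section~\ref{numbers} this reduces the theorem to finding a framed manifold with mod $2$ cohomology classes $t,\ell_1,\dots,\ell_k$ of degree one such that
\[
t^{2^j-1}(\ell_1\cdots\ell_k)^s
\]
is nonzero on the fundamental class. We take a product of two manifolds. The first, found in section~\ref{flags} by a counting argument, is a product of flag manifolds and carries the $s$-th power. The second carries $t^{2^j-1}$. It cannot have dimension $2^j-1$ for $j>3$, by the Hopf invariant one theorem, but in section~\ref{eta} we deduce from a construction of Mahowald that dimension $2^j$ is enough. The extra dimension is absorbed by the $s$-th power in section~\ref{end}.

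\vspace{0.2cm}

\noindent{\bf Conventions}. Manifolds are smooth and closed, cobordism is unoriented, and homology and cohomology have coefficients in $\F_2$. By a framed manifold we mean a stably parallelizable one. We write $\langle z,[X]\rangle$ for the value of the top degree component of $z\in H^*(X)$ on the fundamental class.

\section{Multiple points and decorated immersions}\label{decor}

For an immersion $f:M\to\R^n$ let $\Delta_r(f)$ be the set of $r$-element subsets of $M$ on which $f$ is constant. The immersion is {\em self-transverse} if for each such subset, and each $r$, the conormal spaces of the corresponding sheets are linearly independent. Self-transverse immersions are dense. If this condition holds for one value of $r$ then $\Delta_r(f)$ is a closed manifold, whose diffeomorphism type does not change under small perturbations of $f$.

For odd multiplicities there is a simple source of examples.

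\begin{prop}\label{herbert}
Let $X$ be a framed $n$-manifold, $\xi$ a vector bundle of positive rank on $X$, and $Z$ the zero set of a transverse section of $\xi$. Then there is a self-transverse immersion $g:Z\to\R^n$ with normal bundle $\xi|_Z$. For odd $s$, the manifold $\Delta_s(g)$ is cobordant to the zero set of a transverse section of $s\xi=\xi\oplus\dots\oplus\xi$ on $X$.
\end{prop}

\begin{proof}
The bundle $TZ\oplus\xi|_Z=TX|_Z$ is stably trivial of rank greater than $\dim Z$, hence trivial. So $g$ exists by Hirsch's theorem (\cite{Hir}).

Let $\widetilde\Delta_i$ be the $i$-sheeted covering of $\Delta_i(g)$ obtained by marking one of the $i$ points. It maps to $Z$ through the marked point. Herbert's formula, in the bordism version of Eccles and Grant (\cite{Her,EG}), states that in the unoriented bordism of $Z$
\[
[\widetilde\Delta_{i+1}]=g^*[\Delta_i(g)]+e(\xi|_Z)\cap[\widetilde\Delta_i],
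\]
where $g^*$ is the transverse pull-back and $e$ is the cobordism Euler class. The first term vanishes, because $g$ can be translated away from any compact subset of $\R^n$. Thus $\widetilde\Delta_s$ is cobordant to the zero set of $(s-1)\xi$ on $Z$, which is a zero set of $s\xi$ on $X$. Finally, a covering with an odd number of sheets has the same Stiefel--Whitney numbers as its base.
\end{proof}

To double the multiplicity we use Whitney's immersion
\[
W:S^k\subset\R^k\times\R\longrightarrow\R^k\times\R^k,\qquad W(v,u)=(v,uv).
\]
It is injective except that it sends both poles $(0,\pm1)$ to the origin. The two tangent planes there are the graphs of $\pm{\rm id}$, which are complementary.

\begin{definiz}\label{dec}
Let $g:Z\to\R^n$ be an immersion with normal bundle $\xi=\gamma\oplus(\gamma\otimes\lambda)$, where $\gamma$ has rank $k$ and $\lambda$ is a line bundle. Extend $g$ to an immersion $G$ of a neighborhood of the zero section of $\xi$. For small $\varepsilon>0$ we call
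\[
g\ltimes W:S(\gamma\oplus\lambda)\longrightarrow\R^n,\qquad (v,u)\mapsto G(\varepsilon v,\varepsilon\, v\otimes u),
\]
the immersion obtained by {\em decorating} $g$ with $W$. Its source is the unit sphere bundle of $\gamma\oplus\lambda$, and its codimension is $k$.
\end{definiz}

\noindent For $k=1$ this is Koschorke's figure eight construction (\cite{Kos}). The term and the notation are those of Funar and Gini (\cite{FG}), who decorate embedded submanifolds with codimension-one immersions.

\begin{prop}\label{double}
Let $g$ be as in definition~\ref{dec}. Assume that it is self-transverse and that $\Delta_{s+1}(g)$ is empty. Then there is a self-transverse codimension-$k$ immersion $f$ in $\R^n$ with $\Delta_{2s}(f)\cong\Delta_s(g)$.
\end{prop}

\begin{proof}
No point has more than $s$ preimages under $g$. Since $Z$ is compact and $G$ is locally injective, the same holds for $G$ on a small enough neighborhood of the zero section. Choose $\varepsilon$ so that the Whitney spheres lie in this neighborhood. A point of $\xi$ is covered twice by $S(\gamma\oplus\lambda)$ if it lies on the zero section, and at most once otherwise. Hence a point of $\R^n$ has at most $2s$ preimages under $g\ltimes W$, with equality exactly at the $s$-tuple points of $g$.

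Let $\{z_1,\dots,z_s\}\in\Delta_s(g)$. The conormal spaces of the two sheets of $g\ltimes W$ over $z_i$ are complementary subspaces of the conormal space of $g$ at $z_i$. The latter spaces are independent, so all $2s$ conormal spaces are independent. We can therefore take for $f$ any self-transverse immersion close to $g\ltimes W$.
\end{proof}

\section{Characteristic numbers of the multiple point manifold}\label{numbers}

Let $X$ be a framed $n$-manifold and $t\in H^1(X)$. For $z\in H^h(X)$ set
\[
\St(z)=\sum_{i=0}^h t^{h-i}\Sq^iz\in H^{2h}(X).
\]
This operation is additive in each degree, and multiplicative by the Cartan formula. On a class of degree one it is $\St(\ell)=\ell(\ell+t)$. We will also use the following identities for the total square $\Sq$ in $\F_2[[t]]$, where $\Sq t=t+t^2$:
\begin{equation}\label{series}
\Sq\Big(\sum_{i\geq0}t^{2^i}\Big)=t,\qquad
\Sq\Big(\sum_{i\geq0}t^{2^i-1}\Big)=\frac1{1+t}.
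\end{equation}
The first sum telescopes, and the second identity follows on dividing by $\Sq t$.

\begin{lem}\label{wu}
Let $z\in H^h(X)$ with $2h\leq n$. Then
\[
\langle t^{n-2h}\St(z),[X]\rangle=\left\{
\begin{array}{ll}
\langle t^{n-h}z,[X]\rangle&\text{ if $n-h+1$ is a power of two,}\\
0&\text{ otherwise.}
\end{array}\right.
\]
\end{lem}

\begin{proof}
Put $u=\sum_i t^{2^i-1}$. The class $t^{n-2h}\St(z)$ is the component of degree $n$ of $\Sq(z)/(1+t)=\Sq(zu)$. The Wu classes of $X$ vanish in positive degrees, so $\langle\Sq(zu),[X]\rangle=\langle zu,[X]\rangle$.
\end{proof}

\noindent We can now replace the geometric problem by a cohomological one.

\begin{prop}\label{criterion}
Let $s$ be odd, $0\leq d<2k$ and $sk+d+1=2^j$. Assume that there are a framed manifold $X$ of dimension $n=2sk+d$ and classes $t,\ell_1,\dots,\ell_k\in H^1(X)$ such that
\begin{equation}\label{goal}
\langle t^{2^j-1}(\ell_1\cdots\ell_k)^s,[X]\rangle=1.
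\end{equation}
Then there is a self-transverse codimension-$k$ immersion $f$ in $\R^n$ such that $\Delta_{2s}(f)$ is cobordant to $\RP^d$.
\end{prop}

\begin{proof}
Let $\lambda$ be the line bundle with $w_1=t$, let $\gamma$ be the sum of the line bundles with $w_1=\ell_i$, and put $\xi=\gamma\oplus(\gamma\otimes\lambda)$. Take the immersion $g$ of proposition~\ref{herbert}. It has no $(s+1)$-tuple points, since $n-2k(s+1)=d-2k<0$. By propositions~\ref{herbert} and~\ref{double} there is an $f$ such that $\Delta_{2s}(f)$ is cobordant to the zero set $V^d\subset X$ of $s\xi$.

We compute the normal Stiefel--Whitney numbers of $V$. Its stable normal bundle is the restriction of $s\xi$, and
\[
w(s\xi)=\prod_{i=1}^k(1+\ell_i)^s(1+\ell_i+t)^s=\prod_{i=1}^k\big(1+t+\St(\ell_i)\big)^s.
\]
The class dual to $V$ is $w_{2sk}(s\xi)=\St(p)$, where $p=(\ell_1\cdots\ell_k)^s$. Let $\Phi$ be a characteristic class of degree $d$. Expanding it formally in $t$ and the $\St(\ell_i)$ one finds
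\[
\Phi(s\xi)=\sum_{0\leq b\leq d/2}t^{d-2b}\St(z_b),
\]
where $z_b$ is a homogeneous polynomial of degree $b$ in the $\ell_i$. Here $z_0\in\F_2$, and $z_0t^d$ is the value of $\Phi$ on the total class $(1+t)^{sk}\in\F_2[t]$. The corresponding number of $V$ is
\[
\sum_{0\leq b\leq d/2}\langle t^{d-2b}\St(pz_b),[X]\rangle .
\]
Apply lemma~\ref{wu} with $h=sk+b$, so that $n-h+1=2^j-b$. Since $b\leq d/2<2^{j-1}$, this is a power of two only for $b=0$. By (\ref{goal}) the number is therefore $z_0$.

On the other hand $sk=2^j-(d+1)$ and $2^j>d$, so $(1+t)^{sk}\equiv(1+t)^{-(d+1)}$ modulo $t^{d+1}$. This is the total normal class of $\RP^d$. Hence $z_0$ is also the normal number of $\RP^d$ defined by $\Phi$, and $V$ is cobordant to $\RP^d$ by Thom's theorem.
\end{proof}

\begin{ex}
For $s=1,3,7$ the manifold $X=\RP^s\times\RP^s$ is framed, and the two generators $t,\ell_1$ of its cohomology satisfy (\ref{goal}) with $k=1$, $d=0$. One recovers the known hypersurfaces with an odd number of $2$-, $6$- and $14$-tuple points.
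\end{ex}

\begin{oss}
For $d=0$ the construction makes sense for every $k$, and the parity of the number of $r$-tuple points is $\langle\St(p),[X]\rangle$. By lemma~\ref{wu} this vanishes unless $rk+2$ is a power of two. So the arithmetic condition of theorem~\ref{main} is necessary for the immersions built this way.
\end{oss}

\section{Powers of linear forms on flag manifolds}\label{flags}

The flag manifold $\Fl_N=O(N)/O(1)^N$ has dimension $N(N-1)/2$. It is parallelizable, being the quotient of a Lie group by a finite subgroup. By a theorem of Borel (\cite{Bor}) its cohomology is the quotient of $\F_2[x_0,\dots,x_{N-1}]$, where $\deg x_i=1$, by the symmetric polynomials of positive degree. In this ring $x_i^N=0$, and the monomials $\prod x_i^{a_i}$ with $a_i\leq i$ form a basis. We call them {\em standard}.

This section is devoted to the following result.

\begin{prop}\label{powers}
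Let $s$ be odd and $k\geq10^4s^{14}$. There are a product $F$ of flag manifolds and circles, of dimension $sk-1$, and classes $\ell_1,\dots,\ell_k\in H^1(S^1\times F)$ such that $(\ell_1\cdots\ell_k)^s\neq0$.
\end{prop}

\noindent For $s=1$ one takes a torus, so we assume from now on that $s\geq3$. In any polynomial ring over $\F_2$ we denote by $B$ the subalgebra generated by the $s$-th powers of the linear forms. We look for a polynomial which is nonzero in cohomology and whose multiples of degree divisible by $s$ all lie in $B$. Poincar\'e duality will then do the rest. We start with two variables, where the classical computation of a conductor by Lagrange interpolation applies.

\begin{lem}\label{two}
There is a homogeneous polynomial $\phi\in\F_2[u,v]$ of degree $(s-1)^2$, with $\phi(0,1)=1$, such that $\phi h\in B$ for every homogeneous $h\in\F_2[u,v]$ for which $s$ divides $\deg(\phi h)$.
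\end{lem}

\begin{proof}
Let $\zeta$ run over the $s$ distinct $s$-th roots of unity in $\overline\F_2$, and put $w_\zeta=(v+\zeta u)^s$. Since $s$ is odd, $w_1-w_\zeta\equiv(1-\zeta)uv^{s-1}$ modulo $u^2$. Thus
\[
\phi=u^{1-s}\prod_{\zeta\neq1}(w_1-w_\zeta)
\]
is a homogeneous polynomial of degree $(s-1)^2$, and $\phi(0,1)=\prod_{\zeta\neq1}(1-\zeta)=1$. Given $h$, consider
\[
H(T)=\sum_\zeta(\zeta u)^{1-s}\,h(\zeta u,v)\prod_{\zeta'\neq\zeta}(T-w_{\zeta'}).
\]
One has $H(w_1)=\phi h$. Both $\phi$ and $H$ are Galois invariant, hence defined over $\F_2$.

Multiplying $u$ by an $s$-th root of unity permutes the terms of $H$. So the exponents of $u$ occurring in $H$ are divisible by $s$. They are at least $1-s$, hence they are non-negative. The coefficient of $T^i$ is homogeneous of degree $\deg(\phi h)-si$, so the exponents of $v$ are divisible by $s$ as well. Therefore $\phi h\in\F_2[u^s,v^s,(u+v)^s]$.
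\end{proof}

Set $\psi(u,v)=v^{s-1}\phi(u,v)$. It is homogeneous of degree $e=s(s-1)$, and monic of degree $e$ as a polynomial in $v$.

\begin{definiz}
Let $\mathcal T$ be a rooted tree whose vertices are the variables of a polynomial ring over $\F_2$. We denote by $\Psi_{\mathcal T}$ the product of the polynomials $\psi(u,v)$, where $u$ runs over the vertices other than the root and $v$ is the parent of $u$.
\end{definiz}

\begin{lem}\label{tree}
If $\mu$ is a monomial and $s$ divides $\deg(\Psi_{\mathcal T}\mu)$, then $\Psi_{\mathcal T}\mu\in B$.
\end{lem}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being clear. Let $u$ be a leaf other than the root, $v$ its parent, and $\mathcal T'$ the tree obtained by removing $u$. Write $\mu=u^a\mu'$, where $\mu'$ does not involve $u$. Choose $0\leq b\leq s-1$ so that $s$ divides $(s-1)^2+a+b$. Then
\[
\Psi_{\mathcal T}\mu=\big(\phi(u,v)\,u^av^b\big)\cdot\big(\Psi_{\mathcal T'}\,v^{s-1-b}\mu'\big).
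\]
The first factor lies in $B$ by lemma~\ref{two}, and the second by induction.
\end{proof}

We show next, by counting dimensions, that on a large flag manifold these polynomials cannot all vanish. Fix
\[
K=2e,\qquad L=12s^4,\qquad N=K+L\leq13s^4.
\]
For $1\leq c\leq2s$ let $X_c=\Fl_N\times(S^1)^c$. Its cohomology ring $A$ is a quotient of
\[
\F_2[x_0,\dots,x_{N-1},y_1,\dots,y_c],
\]
where the $y_i$ correspond to the circles.

\begin{lem}\label{count}
There is a rooted tree $\mathcal T$ on these variables such that $\Psi_{\mathcal T}\neq0$ in $A$.
\end{lem}

\begin{proof}
Call the $L$ variables $x_K,\dots,x_{N-1}$ {\em large}, and the other $K+c$ variables {\em small}. Put
\[
\Psi_0=\prod_{i=K}^{N-2}\psi(x_i,x_{i+1}),\qquad R(v)=\prod_{u\ \rm small}\psi(u,v).
\]
For each large variable $x_m$ the product $\Psi_0R(x_m)$ is of the form $\Psi_{\mathcal T}$. The tree consists of a path through the large variables, rooted at $x_{N-1}$, with all the small variables attached to $x_m$. Assume that all these products vanish in $A$. We estimate the dimension of the ideal $\Psi_0A$ in two ways.

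The polynomial $\Psi_0$ involves only large variables and has degree at most $2e=K$ in each. Multiply it by the $L!$ monomials $\prod_{i\geq K}x_i^{a_i}$ with $a_i\leq i-K$. The resulting polynomials are linearly independent and are sums of standard monomials, so they remain independent in $A$. Hence $\dim\Psi_0A\geq L!$.

On the other hand $R(v)$ is monic in $v$, of degree
\[
D=e(K+c)\leq 2s^3(s-1)<2s^4,
\]
and its coefficients involve only small variables. Using the relations $\Psi_0R(x_m)=0$ one sees that $\Psi_0A$ is spanned by the products of $\Psi_0$ with monomials in which every large variable has exponent less than $D$. As $x_i^N=0$ and $y_i^2=0$, we get
\[
L!\leq 2^cN^KD^L.
\]
But $L!>(L/3)^L>(2D)^L$, so $L<c+K\log_2N$. Since $\log_2N<4+4\log_2s\leq4s$, this gives $12s^4<2s+8s^3$, which is false.
\end{proof}

\begin{proof}[Proof of proposition~\ref{powers}]
There are two values of $c$ in $[1,2s]$ for which $s$ divides $\dim X_c$. The corresponding dimensions are $sk_1$ and $s(k_1+1)$, with $k_1\leq N^2/(2s)+1\leq85s^7$.

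Fix one of them, and write $\dim X_c=sk$. By lemma~\ref{count} and Poincar\'e duality there is a monomial $\mu$ such that $\Psi_{\mathcal T}\mu$ represents the generator of $H^{sk}(X_c)$. By lemma~\ref{tree} this polynomial is a sum of products $(\ell_1\cdots\ell_k)^s$ of powers of linear forms. One of these products is nonzero in cohomology. Since $c\geq1$, the conclusion of the proposition holds for $k_1$ and for $k_1+1$.

Taking products of manifolds shows that the set of $k$ for which it holds is closed under addition. So it contains every $k\geq k_1^2$, and $k_1^2<10^4s^{14}$.
\end{proof}

\section{A family of framed manifolds of dimension $2^j$}\label{eta}

\begin{prop}\label{Y}
For every $j\geq2$ there are a framed manifold $Y$ of dimension $2^j$ and classes $t,y\in H^1(Y)$ such that $\langle t^{2^j-1}y,[Y]\rangle=1$.
\end{prop}

\noindent For $j=2,3$ one can take $\RP^{2^j-1}\times S^1$. In general the proposition is a reformulation of Mahowald's construction of the elements $\eta_j$ (\cite{Mah}, see also \cite{BP,HK}), and we claim no originality for it. Similar methods were used by Cohen, Jones and Mahowald to construct immersed manifolds of Kervaire invariant one (\cite{CJM}). We derive the statement we need from the following known results, where $P=\RP^\infty$ and spectra are localized at $2$.

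\begin{enumerate}
\item The space $\Omega^2S^3$ has, up to homotopy, a filtration $C_1\subset C_2\subset\cdots$ such that $D_q=C_q/C_{q-1}$ is the Thom space of a rank $q$ vector bundle over a connected complex, and each projection $C_q\to D_q$ has a stable section (\cite{Sna,CMM}).
\item One has $H_*(\Omega^2S^3)=\F_2[z_1,z_2,\dots]$ with $\deg z_i=2^i-1$. If $z_i$ is given weight $2^{i-1}$, the monomials of weight at most $q$ form a basis of $H_*(C_q)$. The homology suspension sends $z_i$ to $a^{2^{i-1}}\in H_*(\Omega S^3)=\F_2[a]$ (see \cite{CLM}).
\item The suspension spectrum of $D_q$ is the $q$-fold suspension of the Brown--Gitler spectrum $B(\lfloor q/2\rfloor)$ (\cite{BP}). For any CW complex $Q$ the map $B(l)_i(Q)\to H_i(Q)$ induced by the bottom cohomology class of $B(l)$ is onto for $i\leq2l+1$ (\cite{BG}).
\item There is a stable map $\tau:P\to S^0$ through which every stable map from a connected CW complex to $S^0$ factors (the Kahn--Priddy theorem, \cite{KP}).
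\end{enumerate}

Put $q=2^{j-1}$. A monomial of weight $q'$ with $i$ factors has degree $2q'-i$. Hence $H_{2q-1}(C_q)$ and $H_{2q-1}(D_q)$ are both generated by $z_j$. Let $\omega$ be the nonzero element of $H^{2q-1}(D_q)$.

\begin{lem}\label{first}
There is a stable map $\alpha:S^{2q}\to D_q\wedge P$ such that $\alpha^*(\omega\otimes y)\neq0$, where $y$ generates $H^1(P)$.
\end{lem}

\begin{proof}
Let $U\in H^q(D_q)$ be the Thom class. By fact 3, applied to $H_q(P)$, there is an $\alpha$ with $\alpha^*(U\otimes y^q)\neq0$. By (\ref{series}),
\[
\Sq\Big(U\otimes\sum_{i\geq0}y^{2^i}\Big)=\Sq(U)\otimes y.
\]
On a sphere $\Sq$ is the identity, and $q$ is a power of two. So in degree $2q$ we obtain $\alpha^*(\Sq^{q-1}U\otimes y)=\alpha^*(U\otimes y^q)\neq0$. In particular $\Sq^{q-1}U$ is nonzero, hence equal to $\omega$.
\end{proof}

\begin{lem}\label{second}
There is a stable map $\beta:D_q\to P$ such that $\beta^*(t^{2q-1})=\omega$, where $t$ generates $H^1(P)$.
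\end{lem}

\begin{proof}
Extend the essential map $S^2\to BSO$ multiplicatively to $\Omega S^3=\Omega\Sigma S^2$, and call $E$ the resulting stable bundle. The class $a^q$ is the image of the fundamental class of $(S^2)^q$. There $E$ becomes the sum of $q$ bundles with $w_2\neq0$, one from each factor. Thus $w_{2q}(E)$ is nonzero on $a^q$. By fact 2, the pull-back of $E$ along $\Sigma C_q\to\Sigma\Omega^2S^3\to\Omega S^3$ has $w_{2q}$ nonzero on $\Sigma z_j$.

The Thom spectrum of a stable bundle over $\Sigma C_q$ is the mapping cone of a stable map $C_q\to S^0$. Compose this map with the stable section $D_q\to C_q$. We get a stable map $\rho:D_q\to S^0$ such that $\Sq^{2q}$ is nonzero on the bottom class of the cone of $\rho$.

By fact 4 we can write $\rho=\tau\beta$, and $\beta$ induces a map from the cone of $\rho$ to the cone of $\tau$ which is the identity on $S^0$. By naturality of $\Sq^{2q}$ this map is nonzero on $H^{2q}$. That is, $\beta^*$ is nonzero on $H^{2q-1}(P)$.
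\end{proof}

\begin{proof}[Proof of proposition~\ref{Y}]
The composite $(\beta\wedge1)\alpha:S^{2q}\to P\wedge P$ is nonzero on $t^{2q-1}\otimes y$. The stable homotopy groups of $P\wedge P$ are finite $2$-groups, so this map exists before localization. The projection $P\times P\to P\wedge P$ has a stable section, so the map lifts to $P\times P$. The Pontryagin--Thom construction turns the lift into a framed $2q$-manifold $Y$ with a map to $P\times P$, on which $t^{2q-1}y$ evaluates to $1$.
\end{proof}

\section{Proof of the main theorem}\label{end}

\begin{proof}[Proof of theorem~\ref{main}]
Write $sk+d+1=2^j$, where $j\geq2$. Let $Y$, $t$ and $y$ be given by proposition~\ref{Y}, and $F$ by proposition~\ref{powers}. The manifold $X=Y\times F$ is framed, of dimension
\[
2^j+sk-1=2sk+d.
\]
Let $\sigma$ be the generator of $H^{sk-1}(F)$. Writing $H^*(S^1\times F)=H^*(F)[y]/(y^2)$, proposition~\ref{powers} provides elements $\ell_1,\dots,\ell_k$ of degree one in the polynomial ring $H^*(F)[y]$ such that
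\[
(\ell_1\cdots\ell_k)^s\equiv y\sigma\pmod{y^2}.
\]
Regard them as classes on $X$, by means of the class $y\in H^1(Y)$. One has $t^{2^j-1}y^2=0$ because $Y$ has dimension $2^j$. Therefore
\[
\langle t^{2^j-1}(\ell_1\cdots\ell_k)^s,[X]\rangle=\langle t^{2^j-1}y,[Y]\rangle\,\langle\sigma,[F]\rangle=1,
\]
and proposition~\ref{criterion} gives the required immersion. For $d=0$ the manifold $\Delta_r(f)$ is cobordant to a point, so it consists of an odd number of points.
\end{proof}

\begin{proof}[Proof of corollary~\ref{all}]
If $r=2s$ with $s$ odd, apply theorem~\ref{main} with $d=0$ and $k=(2^j-1)/s$, where $j$ is any large multiple of the order of $2$ modulo $s$.

If $r$ is odd, let $k\geq10^4r^{14}$ and apply proposition~\ref{powers} with $s=r$. Let $\xi$ be the sum of the line bundles on $S^1\times F$ with classes $\ell_1,\dots,\ell_k$. The top Stiefel--Whitney class of $r\xi$ is $(\ell_1\cdots\ell_k)^r\neq0$, so the immersion of proposition~\ref{herbert} has an odd number of $r$-tuple points.
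\end{proof}

\begin{ex}
For $r=10$ the codimensions in question are $k=(16^i-1)/5$. For all large $i$ there is thus a closed $9k$-manifold immersed in $\R^{10k}$ with an odd number of $10$-tuple points. By contrast, every self-transverse immersion of a closed $9$-manifold in $\R^{10}$ has an even number of them.
\end{ex}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AE1}
M.~A. Asadi-Golmankhaneh and P.~J. Eccles,
{\em Double point self-intersection surfaces of immersions},
Geom. Topol., {\bf 4}(2000), 149--170.

\bibitem{AE2}
M.~A. Asadi-Golmankhaneh and P.~J. Eccles,
{\em Determining the characteristic numbers of self-intersection manifolds},
J. London Math. Soc., {\bf 62}(2000), 278--290.

\bibitem{Ban}
T.~F. Banchoff,
{\em Triple points and surgery of immersed surfaces},
Proc. A.M.S., {\bf 46}(1974), 407--413.

\bibitem{Bor}
A.~Borel,
{\em La cohomologie mod 2 de certains espaces homog\`enes},
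Comment. Math. Helv., {\bf 27}(1953), 165--197.

\bibitem{Bro}
W.~Browder,
{\em The Kervaire invariant of framed manifolds and its generalization},
Ann. of Math., {\bf 90}(1969), 157--186.

\bibitem{BG}
E.~H. Brown and S.~Gitler,
{\em A spectrum whose cohomology is a certain cyclic module over the Steenrod algebra},
Topology, {\bf 12}(1973), 283--295.

\bibitem{BP}
E.~H. Brown and F.~P. Peterson,
{\em On the stable decomposition of $\Omega^2S^{r+2}$},
Trans. A.M.S., {\bf 243}(1978), 287--298.

\bibitem{CLM}
F.~R. Cohen, T.~J. Lada and J.~P. May,
The Homology of Iterated Loop Spaces,
{\em Lecture Notes in Math.} 533, Springer, 1976.

\bibitem{CMM}
F.~R. Cohen, M.~Mahowald and R.~J. Milgram,
{\em The stable decomposition for the double loop space of a sphere},
Proc. Sympos. Pure Math., {\bf 32}, part 2 (1978), 225--228.

\bibitem{CJM}
R.~L. Cohen, J.~D.~S. Jones and M.~Mahowald,
{\em The Kervaire invariant of immersions},
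Invent. Math., {\bf 79}(1985), 95--123.

\bibitem{Ecc1}
P.~J. Eccles,
{\em Multiple points of codimension one immersions},
Topology Symposium (Siegen 1979), Lecture Notes in Math. 788, Springer, 1980, 23--38.

\bibitem{Ecc2}
P.~J. Eccles,
{\em Codimension one immersions and the Kervaire invariant one problem},
Math. Proc. Cambridge Philos. Soc., {\bf 90}(1981), 483--493.

\bibitem{EccCN}
P.~J. Eccles,
{\em Characteristic numbers of immersions and self-intersection manifolds},
Topology with Applications (Szeksz\'ard 1993), Bolyai Soc. Math. Stud. 4, 197--216.

\bibitem{EG}
P.~J. Eccles and M.~Grant,
{\em Bordism groups of immersions and classes represented by self-intersections},
Algebr. Geom. Topol., {\bf 7}(2007), 1081--1097.

\bibitem{EM}
P.~J. Eccles and W.~P.~R. Mitchell,
{\em Triple points of immersed orientable $2n$-manifolds in $3n$-space},
J. London Math. Soc., {\bf 39}(1989), 335--346.

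\bibitem{Fre}
M.~H. Freedman,
{\em Quadruple points of 3-manifolds in $S^4$},
Comment. Math. Helv., {\bf 53}(1978), 385--394.

\bibitem{FG}
L.~Funar and R.~Gini,
{\em The graded cobordism group of codimension-one immersions},
arXiv:math/0104037.

\bibitem{Her}
R.~J. Herbert,
{\em Multiple points of immersed manifolds},
Mem. A.M.S., {\bf 34}(1981), no.~250.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel,
{\em On the nonexistence of elements of Kervaire invariant one},
Ann. of Math., {\bf 184}(2016), 1--262.

\bibitem{Hir}
M.~W. Hirsch,
{\em Immersions of manifolds},
Trans. A.M.S., {\bf 93}(1959), 242--276.

\bibitem{HK}
D.~J. Hunter and N.~J. Kuhn,
{\em Mahowaldean families of elements in stable homotopy groups revisited},
Math. Proc. Cambridge Philos. Soc., {\bf 127}(1999), 237--251.

\bibitem{KP}
D.~S. Kahn and S.~B. Priddy,
{\em The transfer and stable homotopy theory},
Math. Proc. Cambridge Philos. Soc., {\bf 83}(1978), 103--111.

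\bibitem{Kos}
U.~Koschorke,
{\em Multiple points of immersions, and the Kahn--Priddy theorem},
Math. Z., {\bf 169}(1979), 223--236.

\bibitem{Lan}
J.~Lannes,
{\em Sur les immersions de Boy},
Algebraic Topology (Aarhus 1982), Lecture Notes in Math. 1051, Springer, 1984, 263--270.

\bibitem{LWX}
W.~Lin, G.~Wang and Z.~Xu,
{\em On the last Kervaire invariant problem},
arXiv:2412.10879.

\bibitem{Mah}
M.~Mahowald,
{\em A new infinite family in ${}_2\pi_*^s$},
Topology, {\bf 16}(1977), 249--256.

\bibitem{Sna}
V.~P. Snaith,
{\em A stable decomposition of $\Omega^nS^nX$},
J. London Math. Soc., {\bf 7}(1974), 577--583.

\bibitem{Whi}
H.~Whitney,
{\em The self-intersections of a smooth $n$-manifold in $2n$-space},
Ann. of Math., {\bf 45}(1944), 220--246.

\end{thebibliography}
\end{small}

\end{document}
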